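\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Almost every angle]{Almost every angle occurs in a set of dimension larger than $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Borel set in $\RR^n$ of Hausdorff dimension larger than $n/2$ determines almost every angle in $[0,\pi]$. The vertex can be kept fixed, and the missing angles form a set of dimension less than one. The proof combines a Santaló type formula with a positivity property, on the Fourier side, of the directions of the chords of a measure. We also show that $n/2$ cannot be replaced by a number smaller than $n/3$, and we obtain a version for two sets with the optimal exponent.
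\end{abstract}

\maketitle

\section{Introduction and main theorems}

This paper is about the angles formed by triples of points in a set of large Hausdorff dimension. For $E\subset\RR^n$ and $x\in E$, put
\[
\cA_x(E)=\{\angle yxz:\ y,z\in E\setminus\{x\},\ y\neq z\},\qquad \cA(E)=\bigcup_{x\in E}\cA_x(E).
\]
Keleti asked how large $\dim E$ has to be for a given angle to belong to $\cA(E)$, see \cite[Question 1.1]{HKK} and \cite{Mathe}. The question has an almost everywhere form, in which $\cA(E)$ is required to have full measure in $[0,\pi]$, and an approximate form, in which it is required to be dense. These two forms are our subject.

Harangi, Keleti, Kiss, Maga, Máthé, Mattila and Strenner \cite{HKK} showed that a Borel set contains every angle if $\dim E>n-1$, and a right angle if $\dim E>\lceil n/2\rceil$. For the approximate form, Máthé \cite[Theorem 7.1]{Mathe} proved that $\cA(E)$ is $\pi\varepsilon$-dense if
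\[
\dim E>\Big\lfloor\Big(1-\frac{\varepsilon^2}{8\log(8/\varepsilon)}\Big)n\Big\rfloor+1 .
\]
This bound is always larger than $0.9\,n$, and it exceeds $n-1$ when $\varepsilon$ is small. In the opposite direction, Harangi \cite{Harangi} constructed self-similar sets of dimension $c\,n$, for a constant $c>0$, that miss whole intervals of angles. Máthé \cite{Mathe} constructed a set of dimension $n/2$ without right angles, and one of dimension $n/6$ for which $\cA(E)$ is null.

Lower dimensions are known to suffice if one only asks for $\cA(E)$ to have positive measure. The condition $\dim E>(n+1)/2$ was obtained in \cite{IMP}, and it was improved to $\dim E>n/2$ in \cite{IP}. These results are modelled on Falconer's distance problem, where a proof of the conjectured exponent $n/2$ has recently been given in \cite{OAI} (we do not use it). They rest on upper bounds for the distribution of the angles, so they do not say where in $[0,\pi]$ the angles lie. Our main result is that the same exponent forces almost all of them to occur.

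\begin{theorem}\label{teo:main}
Let $n\ge2$ and $n/2<s\le n/2+1$. If $E\subset\RR^n$ is a Borel set with $\cH^s(E)>0$, then there is a point $x\in E$ such that
\[
\dim\big([0,\pi]\setminus\cA_x(E)\big)\le 1-\Big(s-\frac n2\Big).
\]
In particular, if $\dim E>n/2$, almost every $\alpha\in[0,\pi]$ occurs in $E$ at one and the same vertex.
\end{theorem}

For the approximate problem no measurability is needed, and a weaker notion of dimension is enough.

\begin{cor}\label{teo:dense}
If $E\subset\RR^n$ has Assouad dimension larger than $n/2$, then $\cA(E)$ is dense in $[0,\pi]$. This applies to every bounded set of upper Minkowski dimension larger than $n/2$.
\end{cor}

If $y$ is much closer to $x$ than $z$ is, the vectors $y-x$ and $z-x$ behave like chords of two unrelated sets. By a chord of a set we mean the difference of two distinct points of it. For the corresponding problem with two sets we find the optimal exponent.

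\begin{theorem}\label{teo:two}
Let $n\ge2$ and let $E,F\subset\RR^n$ be Borel sets with $\dim E+\dim F>n$. Then almost every $\alpha\in[0,\pi]$ is the angle between a chord of $E$ and a chord of $F$.
\end{theorem}

The conclusion fails for $\dim E+\dim F=n$, as a subspace and its orthogonal complement show. For a single set we have the following example.

\begin{theorem}\label{teo:example}
For every $n\ge2$ and $s<n/3$ there is a self-similar set $E\subset\RR^n$ with $\dim E>s$ such that $\cA(E)$ misses an open subinterval of $[0,\pi]$.
\end{theorem}

Thus the critical dimension for both forms of the question lies in $[n/3,n/2]$. We do not determine its exact value when $n\ge3$. Also, Theorem \ref{teo:main} does not decide whether an individual prescribed angle occurs.

One step of the proof resembles the work of Meroño \cite{Merono} on backscattering. There, a Hölder norm of an integral over pairs of orthogonal frequencies is bounded by an $L^1$ norm on the Fourier side. That norm is estimated by changing the order of integration and averaging over a whole family of spheres with Santaló's formula. We use a version of this formula for pairs of directions that form an angle $\alpha$. Together with an oscillatory integral estimate, it shows that a certain function on the sphere is continuous (Proposition \ref{prop:Phi}), and hence that the directions that can be completed to one of the desired angles contain an open set. A positivity argument shows that no measure of dimension larger than $n/2$ can avoid this open set.

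Several ingredients are borrowed. We use the radial projection theorem of Ren \cite{Ren}, which extends that of Orponen, Shmerkin and Wang \cite{OSW}. Triangles with sides of very different lengths appear in \cite[Section 4]{HKK}. Averaging over the scales around a typical point is in the spirit of \cite{Fur,HS}. Estimate \eqref{eq:single} is a spherical version of a bound of Mattila \cite{Mat87}, and positive definite homogeneous distributions are a standard tool in convex geometry \cite{Kol}.

We finish with some notation. Hausdorff dimension and measure are denoted by $\dim$ and $\cH^s$. All other measures are finite, nonnegative Borel measures, $|\nu|$ is the total mass of $\nu$, and weak convergence is tested against continuous functions. We write $\pi_x(y)=(y-x)/|y-x|$ and $\widehat f(\xi)=\int e^{-2\pi i u\cdot\xi}f(u)\,du$. Finally, $\cF(t,M)$ is the set of measures $\nu$ on $\SP^{n-1}$ such that $\nu(B(\omega,r))\le Mr^t$ for all open balls. It is convex and weakly compact.

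\section{Measures of directions}

Let $\sigma$ be the normalized surface measure of $\SP^{n-1}$. Let $\Pi_\ell$ be the projection on the spherical harmonics of degree $\ell$, a space of dimension $d_\ell\sim(1+\ell)^{n-2}$. Let $P_\ell$ be the associated Gegenbauer polynomial, with $P_\ell(1)=1$. For a measure $\nu$ on the sphere,
\begin{equation}\label{eq:proj}
\Pi_\ell\nu(\theta)=d_\ell\int P_\ell(\theta\cdot\omega)\,d\nu(\omega),\qquad
\norm{\Pi_\ell\nu}_2^2=d_\ell\iint P_\ell(\theta\cdot\omega)\,d\nu(\theta)\,d\nu(\omega).
\end{equation}
The Poisson kernel is
\[
p_r(\theta,\omega)=\sum_{\ell\ge0}r^\ell d_\ell P_\ell(\theta\cdot\omega)=\frac{1-r^2}{|r\theta-\omega|^n},\qquad 0\le r<1,
\]
see \cite[Chapter IV]{SW}.

Let $T_\alpha f(\theta)$ be the mean of $f$ over $\{\omega\in\SP^{n-1}:\theta\cdot\omega=\cos\alpha\}$. Given a measure $\lambda$ with compact support in $(0,\pi)$, we set $T=\int T_\alpha\,d\lambda(\alpha)$. By the Funk--Hecke formula, $T$ multiplies the harmonics of degree $\ell$ by
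\[
c_\ell=\int P_\ell(\cos\alpha)\,d\lambda(\alpha).
\]
Put $K_r(\theta,\cdot)=Tp_r(\theta,\cdot)$ and
\begin{equation}\label{eq:Br}
B_r(\nu,\nu')=\iint K_r\,d\nu\,d\nu'=\sum_{\ell\ge0}r^\ell c_\ell\langle\Pi_\ell\nu,\Pi_\ell\nu'\rangle .
\end{equation}
We call $B(\nu,\nu')=\lim_{r\to1}B_r(\nu,\nu')$ the angle form, whenever the limit exists. Since $p_r\ge2^{1-n}(1-r)$, we have
\begin{equation}\label{eq:Klow}
K_r\ge 2^{1-n}(1-r)|\lambda| .
\end{equation}
Moreover, $p_r\to0$ uniformly away from the diagonal. Hence $K_r\to0$ uniformly on every compact set of pairs whose angle is not in $\operatorname{supp}\lambda$, and
\begin{equation}\label{eq:vanish}
B(\nu,\nu')=0\quad\text{if }\ \angle(\theta,\omega)\notin\operatorname{supp}\lambda\ \text{ for all }\theta\in\operatorname{supp}\nu,\ \omega\in\operatorname{supp}\nu' .
\end{equation}
We say that $\lambda$ is \emph{$d$-admissible}, $0<d\le1$, if it is a probability measure with compact support in $(0,\pi)\setminus\{\pi/2\}$ and $\lambda(I)\le C|I|^d$ for all intervals $I$.

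Next we attach measures on the sphere to a measure on $\RR^n$. Let $0<\gamma<n$, and let $\tau$ be compactly supported with $\iint|y-x|^{-\gamma}d\tau\,d\tau<\infty$. The \emph{pinned measure} $\nu_{\tau,x}$ and the \emph{chord measure} $\nu_\tau$ are given by
\[
\int f\,d\nu_{\tau,x}=\int f(\pi_x(y))\,|y-x|^{-\gamma}\,d\tau(y),\qquad \nu_\tau=\int\nu_{\tau,x}\,d\tau(x).
\]
The chord measure is even. To describe it on the Fourier side we use Bochner's formula \cite[Chapter IV, Theorem 4.1]{SW}. If $Y$ is a spherical harmonic of even degree $\ell$, the Fourier transform of $Y(u/|u|)|u|^{-\gamma}$ is
\begin{equation}\label{eq:Bochner}
(-1)^{\ell/2}\,b_\ell(\gamma)\,Y(\xi/|\xi|)\,|\xi|^{\gamma-n},\qquad
b_\ell(\gamma)=\pi^{\gamma-n/2}\,\frac{\Gamma((\ell+n-\gamma)/2)}{\Gamma((\ell+\gamma)/2)} .
\end{equation}
Let $\cP_\gamma$ be the set of even measures $\nu$ on $\SP^{n-1}$ for which there is an even measure $m$ with
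\begin{equation}\label{eq:cone}
\Pi_\ell\nu=(-1)^{\ell/2}\,b_\ell(\gamma)\,\Pi_\ell m\qquad\text{for all even }\ell .
\end{equation}
Recall that both $\nu$ and $m$ are nonnegative. The case $\ell=0$ gives $|\nu|=b_0(\gamma)|m|$. It follows that $\cP_\gamma$ is a convex cone, closed under weak limits of sequences.

\begin{lemma}\label{lemma:chord}
The chord measure $\nu_\tau$ belongs to $\cP_\gamma$.
\end{lemma}

\begin{proof}
Let $\tau_\varepsilon=\tau*\phi_\varepsilon$, where $\phi_\varepsilon$ is a standard radial mollifier. For $Y$ as above, \eqref{eq:Bochner} gives
\[
\iint \frac{Y(\pi_x(y))}{|y-x|^{\gamma}}\,d\tau_\varepsilon(x)\,d\tau_\varepsilon(y)
=(-1)^{\ell/2}b_\ell(\gamma)\int Y(\xi/|\xi|)\,|\xi|^{\gamma-n}|\widehat{\tau_\varepsilon}(\xi)|^2\,d\xi .
\]
The convolution of $|u|^{-\gamma}$ with $\phi_\varepsilon*\phi_\varepsilon$ is at most $C|u|^{-\gamma}$. So the left side tends to $\int Y\,d\nu_\tau$ by dominated convergence. Taking $Y=1$ and using Fatou's lemma, we see that $|\xi|^{\gamma-n}|\widehat\tau(\xi)|^2$ is integrable. We may therefore pass to the limit on the right as well. This gives \eqref{eq:cone}, with $m$ the image of $|\xi|^{\gamma-n}|\widehat\tau(\xi)|^2d\xi$ under $\xi\mapsto\xi/|\xi|$.
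\end{proof}

We will also need the following result, with $k=n-1$.

\begin{theorem}[Ren {\cite[Theorem 1.1]{Ren}}]\label{teo:Ren}
Let $1\le k\le n-1$, and let $X,Y\subset\RR^n$ be Borel sets with $\dim X,\dim Y\le k$. If $X$ is not contained in a $k$-plane, then
\[
\sup_{x\in X}\dim\pi_x(Y\setminus\{x\})\ge\min(\dim X,\dim Y).
\]
\end{theorem}

\section{Proof of Theorem \ref{teo:main}}

A Borel set of positive $\cH^s$ measure contains a compact set $K$ such that $\mu=\cH^s|_K$ satisfies
\begin{equation}\label{eq:mu}
0<|\mu|<\infty,\qquad \mu(B(x,r))\le C_0r^s\quad\text{for all }x\in\RR^n,\ r>0 .
\end{equation}
This follows from the existence of subsets of finite measure and the upper density theorem, see \cite[Chapters 6 and 8]{Mat95}. We reduce the theorem to four propositions. The first two concern the angle form.

\begin{proposition}\label{prop:Phi}
Let $n\ge3$ and $n/2<\gamma<n$, and let $\lambda$ be $d$-admissible with $\gamma+d>n/2+1$. For every nonzero $\nu\in\cP_\gamma$ there are a continuous function $\Phi\ge0$ on $\SP^{n-1}$ and a constant $c>0$ such that
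\begin{enumerate}
\item[(a)] $B(\nu,\nu')=\int\Phi\,d\nu'$ for every measure $\nu'$;
\item[(b)] $\int\Phi\,d\nu'\ge c\,|\nu'|$ for every $\nu'\in\cP_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:cont}
Let $n\ge3$, $n/2<s\le n-1$ and $0<t\le n-1$. Let $\lambda$ be $d$-admissible with $t+d>n/2+1$, and fix $\nu'\in\cF(t,M')$. Then $B(\nu,\nu')$ exists for every $\nu\in\cF(s-1,M)$, and it is a weakly continuous function of $\nu$ on this set.
\end{proposition}

In the other two we assume \eqref{eq:mu} and $n/2<\gamma<s\le n-1$. A half-open dyadic cube $Q$ of side $h(Q)\le1$ is called \emph{heavy} if
\[
\mu(Q)\ge2^{-n-s-1}h(Q)^s .
\]
For a heavy cube $Q$ and $x\in Q$ we put
\[
\nu_{Q,x}=h(Q)^\gamma\mu(Q)^{-1}\,\nu_{\mu|_Q,\,x}.
\]
Let $V_x^\gamma$ be the weakly closed convex hull of the measures $\nu_{Q,x}$, where $Q$ runs over the heavy cubes that contain $x$.

\begin{proposition}\label{prop:scales}
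There is $M$ such that $V_x^\gamma\subset\cF(s-1,M)$ for all $x\in K$. For $\mu$-almost every $x$, the set $V_x^\gamma$ contains a nonzero element of $\cP_\gamma$.
\end{proposition}

We say that an open set $O\subset\SP^{n-1}$ is \emph{$\gamma$-unavoidable} if $\nu(O)>0$ for every nonzero $\nu\in\cP_\gamma$.

\begin{proposition}\label{prop:open}
Assume that $\mu$ vanishes on every hyperplane, and let $O$ be $\gamma$-unavoidable. Then $\dim\big(O\cap\pi_x(K\setminus\{x\})\big)\ge s$ for $\mu$-almost every $x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Choose $K\subset E$ as in \eqref{eq:mu}. Let $P$ be an affine subspace of the least possible dimension $k$ with $\mu(P)>0$. We replace $K$ by $K\cap P$ and work in $P$. Then $k\ge s>1$, we have $s>k/2$, and $\mu$ vanishes on the hyperplanes of $P$. It is enough to find $x\in K$ with
\begin{equation}\label{eq:goal}
\dim\big([0,\pi]\setminus\cA_x(K)\big)\le\max(0,\,1+k/2-s).
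\end{equation}

The case $s>k-1$ is contained in \cite[Section 2]{HKK}. In that case some $2$-plane meets $K$ in a set of dimension larger than one \cite[Theorem 10.11]{Mat95}. Such a planar set has a point from which almost every half-line meets it again \cite[Lemma 17]{Mar}, and every angle in $(0,\pi)$ occurs at that point. So, writing $n$ for $k$, we may assume that $n\ge3$ and $n/2<s\le n-1$.

Fix a sequence $\gamma_j\in(n/2,s)$ tending to $s$, and a countable base of open sets of $\SP^{n-1}$. We choose $x\in K$ so that, for every $j$, the following two properties hold.
\begin{enumerate}
\item[(i)] $V_x^{\gamma_j}$ contains a nonzero element of $\cP_{\gamma_j}$.
\item[(ii)] $\dim\big(O\cap\pi_x(K\setminus\{x\})\big)\ge s$ for every $\gamma_j$-unavoidable set $O$ that is a finite union of elements of the base.
\end{enumerate}
These are countably many conditions, so by Propositions \ref{prop:scales} and \ref{prop:open} almost every $x$ has them.

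Suppose that \eqref{eq:goal} fails at $x$. The set $\cA_x(K)$ is $\sigma$-compact, so its complement is Borel. By Frostman's lemma there is a $d$-admissible measure $\lambda$ with $s+d>n/2+1$ and
\begin{equation}\label{eq:missing}
\operatorname{supp}\lambda\cap\cA_x(K)=\emptyset .
\end{equation}
Choose $\gamma=\gamma_j$ with $\gamma+d>n/2+1$. Take a nonzero $\nu\in V_x^\gamma\cap\cP_\gamma$, and let $\Phi$ and $c$ be given by Proposition \ref{prop:Phi}.

By part (b), every nonzero element of $\cP_\gamma$ gives positive mass to the compact set $\{\Phi\ge c/2\}$. Cover this set by finitely many elements of the base contained in $\{\Phi>0\}$. Their union $O$ is $\gamma$-unavoidable. By (ii) and Frostman's lemma, there is a nonzero $\nu'\in\cF(\gamma,M')$ whose support is contained in $O\cap\pi_x(K\setminus\{x\})$. Part (a) gives
\begin{equation}\label{eq:pos}
B(\nu,\nu')=\int\Phi\,d\nu'>0 .
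\end{equation}

On the other hand, let $Q\ni x$ be heavy. Let $\nu_{Q,x}^\varepsilon$ be the part of $\nu_{Q,x}$ that comes from the points $y$ with $|y-x|\ge\varepsilon$. Its support lies in the compact set $\pi_x(K\setminus B(x,\varepsilon))$. Hence \eqref{eq:missing} and \eqref{eq:vanish} give $B(\nu^\varepsilon_{Q,x},\nu')=0$. The measures $\nu^\varepsilon_{Q,x}$ belong to $\cF(s-1,M)$ and tend to $\nu_{Q,x}$ as $\varepsilon\to0$. By linearity and Proposition \ref{prop:cont} with $t=\gamma$, the function $B(\cdot,\nu')$ vanishes on all of $V_x^\gamma$. This contradicts \eqref{eq:pos}.
\end{proof}

We prove Propositions \ref{prop:cont}, \ref{prop:scales} and \ref{prop:open} in the rest of this section, and Proposition \ref{prop:Phi} in the next one.

\subsection{Estimate of the angle form}

We use the following standard estimate, proved in the Appendix.

\begin{lemma}\label{lemma:L2}
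If $0<t\le n-1$, $\nu\in\cF(t,M)$ and $L\ge2$, then
\[
\sum_{\ell\le L}\norm{\Pi_\ell\nu}_2^2\le CM^2L^{n-1-t}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
We begin with the multipliers $c_\ell$. Fix $e\in\SP^{n-1}$ and define a measure $\varsigma$ by $\int f\,d\varsigma=Tf(e)$. A ball of radius $r$ meets the sphere $\{\omega\cdot e=\cos\alpha\}$ only when $\alpha$ lies in an interval of length $Cr$. For $\alpha\in\operatorname{supp}\lambda$ it contains a fraction at most $Cr^{n-2}$ of that sphere. Thus $\varsigma\in\cF(n-2+d,C)$. Since $\norm{\Pi_\ell\varsigma}_2^2=d_\ell c_\ell^2$, Lemma \ref{lemma:L2} gives
\begin{equation}\label{eq:cl}
\sum_{L/2<\ell\le L}c_\ell^2\le CL^{3-n-d}.
\end{equation}

Next, $|P_\ell(\cos\varphi)|\le C(\ell\sin\varphi)^{-(n-2)/2}$ for $\ell\ge1$, see \cite[(7.33.6)]{Sz}. Let $\nu\in\cF(s-1,M)$. As $s-1>(n-2)/2$, the integral of $(\sin\angle(\theta,\omega))^{-(n-2)/2}$ against $\nu\times\nu$ is at most $CM^2$. By \eqref{eq:proj},
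\begin{equation}\label{eq:single}
\norm{\Pi_\ell\nu}_2^2\le CM^2\ell^{(n-2)/2},\qquad \ell\ge1 .
\end{equation}
We now apply \eqref{eq:single}, the Cauchy--Schwarz inequality, \eqref{eq:cl}, and Lemma \ref{lemma:L2} for $\nu'$:
\begin{align*}
\sum_{L/2<\ell\le L}|c_\ell|\,\norm{\Pi_\ell\nu}_2\norm{\Pi_\ell\nu'}_2
&\le CMM'\,L^{\frac{n-2}{4}}\,L^{\frac{3-n-d}{2}}\,L^{\frac{n-1-t}{2}}\\
&=CMM'\,L^{(n/2+1-d-t)/2}.
\end{align*}
The last exponent is negative. Summing over dyadic $L$, we find that the series in \eqref{eq:Br} converges absolutely and uniformly for $0\le r\le1$ and $\nu\in\cF(s-1,M)$. Each of its terms is weakly continuous in $\nu$, and the proposition follows.
\end{proof}

\subsection{Averaging over scales}

The next lemma is also proved in the Appendix.

\begin{lemma}\label{lemma:heavy}
Under \eqref{eq:mu}, $\mu$-almost every point lies in infinitely many heavy cubes.
\end{lemma}

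\begin{proof}[Proof of Proposition \ref{prop:scales}]
Let $Q\ni x$ be heavy and $0<r\le3$. The points $y$ with $\rho/2<|y-x|\le\rho$ and $\pi_x(y)\in B(\omega,r)$ can be covered by $C/r$ balls of radius $r\rho$. They have $\mu$ measure at most $Cr^{s-1}\rho^s$. Summing over $\rho=2^{-i}\sqrt n\,h(Q)$, $i\ge0$, and using $\gamma<s$, we obtain
\[
\nu_{Q,x}(B(\omega,r))\le Ch(Q)^{\gamma-s}\sum_\rho r^{s-1}\rho^{s-\gamma}\le Mr^{s-1},
\]
with $M$ independent of $Q$ and $x$. This proves the first assertion. Note also that $|\nu_{Q,x}|\ge n^{-\gamma/2}$, so that $0\notin V_x^\gamma$.

By Lemma \ref{lemma:chord}, the average
\[
\nu_Q=\frac1{\mu(Q)}\int_Q\nu_{Q,x}\,d\mu(x)
\]
belongs to $\cP_\gamma$. Let $Q_1(x)\supsetneq Q_2(x)\supsetneq\cdots$ be the list of the heavy cubes that contain $x$. By Lemma \ref{lemma:heavy} it is infinite for almost every $x$. If $x'\in Q_i(x)$, then $Q_i(x')=Q_i(x)$. So, for each $i$, the cubes $Q_i(x)$ partition $\mu$-almost all of $\RR^n$, and their sides are at most $2^{1-i}$.

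Let $(f_k)$ be a dense sequence in the unit ball of $C(\SP^{n-1})$. We identify a measure $\nu$ with the vector $(2^{-k}\int f_k\,d\nu)_k\in\ell^2$. For measures of bounded mass, convergence in $\ell^2$ is the same as weak convergence. The functions
\[
D_i(x)=\nu_{Q_i(x),x}-\nu_{Q_i(x)}
\]
form a bounded sequence in the Hilbert space $L^2(\mu;\ell^2)$, and $D_i$ has mean zero on each cube of the $i$-th partition. A fixed dyadic cube $R$ is, up to a null set, a union of such cubes when $i$ is large. Then $\int_RD_i\,d\mu=0$. The functions $\mathbf 1_R\,v$, $v\in\ell^2$, span a dense subspace, so $D_i\to0$ weakly in $L^2(\mu;\ell^2)$.

By Mazur's lemma there are finite convex combinations $\sum_ia_{j,i}D_i$ that tend to zero in norm as $j\to\infty$. After passing to a subsequence, they tend to zero at almost every $x$. Fix such an $x$. Along a further subsequence, the measures $\sum_ia_{j,i}\nu_{Q_i(x),x}$ converge weakly to some $\nu\in V_x^\gamma$. The measures $\sum_ia_{j,i}\nu_{Q_i(x)}\in\cP_\gamma$ have the same limit. Hence $\nu\in\cP_\gamma$.
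\end{proof}

\subsection{Radial projections in an unavoidable set}

\begin{proof}[Proof of Proposition \ref{prop:open}]
Fix $0<t<s$ and put
\[
X=\big\{x\in K:\ \cH^t\big(O\cap\pi_x(K\setminus\{x\})\big)=0\big\}.
\]
It is enough to show that $\mu(X)=0$.

We first check that $X$ is Borel. Write $O$ as an increasing union of compact sets $O_j$, and let $K_{x,j}=O_j\cap\pi_x(K\setminus B(x,1/j))$. By compactness, an open set that contains $K_{x,j}$ also contains $K_{x',j}$ for all $x'$ near $x$. Hence the set of $x$ for which $K_{x,j}$ has $t$-dimensional Hausdorff content less than $1/i$ is open. The set $X$ is the intersection of $K$ with all these sets.

Suppose that $\mu(X)>0$, and let $\tau=\mu|_X$. By \eqref{eq:mu} and Lemma \ref{lemma:chord}, $\nu_\tau$ is a nonzero element of $\cP_\gamma$. Hence $\nu_\tau(O)>0$, and there are distinct points $x_0,y_0\in\operatorname{supp}\tau$ with $\pi_{x_0}(y_0)\in O$. Choose disjoint open balls $U\ni x_0$ and $W\ni y_0$ such that $\pi_x(y)\in O$ for all $x\in U$ and $y\in W$.

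The sets $X\cap U$ and $X\cap W$ have positive $\mu$ measure. So they have dimension $s\le n-1$, and neither lies in a hyperplane. Theorem \ref{teo:Ren} gives $x\in X\cap U$ with $\dim\pi_x(X\cap W)>t$. Since $\pi_x(X\cap W)\subset O$, this contradicts the definition of $X$.
\end{proof}

\section{Santaló's formula and the chord measures}

For continuous functions $f$ and $g$ on the sphere we have
\begin{equation}\label{eq:Santalo}
\int g\,T_\alpha f\,d\sigma=\int f\,T_\alpha g\,d\sigma .
\end{equation}
Indeed, each side is the integral of $g(\theta)f(\omega)$ against an $O(n)$-invariant probability measure on $\{(\theta,\omega):\theta\cdot\omega=\cos\alpha\}$. The group acts transitively on this set, so there is only one such measure. The case $\alpha=\pi/2$, $g=1$ is Santaló's formula in the form of \cite[Proposition 4.1]{Merono}.

We first prove the lower bound for the angle form. Here $\lambda$ is any measure with compact support in $(0,\pi)$.

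\begin{proposition}\label{prop:positivity}
Let $n\ge2$, $0<\gamma_1,\gamma_2<n$ and $\gamma_1+\gamma_2>n$. There is $c=c(n,\gamma_1,\gamma_2)>0$ such that
\[
B_r(\nu_1,\nu_2)\ge c\,|\lambda|\,|\nu_1|\,|\nu_2|
\]
for all $\nu_1\in\cP_{\gamma_1}$, $\nu_2\in\cP_{\gamma_2}$ and $0\le r<1$.
\end{proposition}

\begin{proof}
Let $\kappa=(\gamma_1+\gamma_2-n)/2>0$. Euler's Beta integral gives
\[
\frac{\Gamma((\ell+n-\gamma_1)/2)}{\Gamma((\ell+\gamma_2)/2)}=\frac2{\Gamma(\kappa)}\int_0^1\rho^{\ell}\,\rho^{\,n-\gamma_1-1}(1-\rho^2)^{\kappa-1}\,d\rho ,
\]
and the same identity holds with $\gamma_1$ and $\gamma_2$ interchanged. Multiplying the two, we obtain a nonzero measure $\varrho$ on $(0,1)$ such that
\[
b_\ell(\gamma_1)\,b_\ell(\gamma_2)=\int\rho^\ell\,d\varrho(\rho)\qquad\text{for all }\ell\ge0 .
\]

Let $m_1,m_2$ correspond to $\nu_1,\nu_2$ as in \eqref{eq:cone}. All four measures are even, so only even degrees contribute to \eqref{eq:Br}. The two signs $(-1)^{\ell/2}$ cancel, and we get
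\[
B_r(\nu_1,\nu_2)=\sum_\ell r^\ell c_\ell\,b_\ell(\gamma_1)b_\ell(\gamma_2)\langle\Pi_\ell m_1,\Pi_\ell m_2\rangle=\int B_{r\rho}(m_1,m_2)\,d\varrho(\rho).
\]
The measures $m_1$ and $m_2$ are nonnegative. By \eqref{eq:Klow}, the last integral is at least
\[
2^{1-n}|\lambda|\,|m_1|\,|m_2|\int(1-\rho)\,d\varrho(\rho).
\]
Since $|\nu_i|=b_0(\gamma_i)|m_i|$, the proof is complete.
\end{proof}

The function $\Phi$ will be the integral of a continuous kernel against the finite measure $m$ of \eqref{eq:cone}.

\begin{lemma}\label{lemma:kernel}
Let $n\ge3$ and $0<\gamma<n$, and let $\lambda$ be $d$-admissible with $\gamma+d>n/2+1$. There is a continuous function $k$ on $\SP^{n-1}\times\SP^{n-1}$ such that, for every spherical harmonic $Y$ of degree $\ell$,
\begin{equation}\label{eq:kY}
\int k(\theta,e)Y(\theta)\,d\sigma(\theta)=
\begin{cases}(-1)^{\ell/2}\,b_\ell(\gamma)\,c_\ell\,Y(e),&\ell\text{ even},\\ 0,&\ell\text{ odd}.\end{cases}
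\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_0$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1]$ and supported in $[0,2]$. For $j\ge1$ put $\psi_j(r)=\psi_0(2^{-j}r)-\psi_0(2^{1-j}r)$. With $g_{r,e}(\omega)=\cos(2\pi r\,\omega\cdot e)$, define the continuous functions
\[
k_j(\theta,e)=|\SP^{n-1}|\int_0^\infty\psi_j(r)\,r^{n-1-\gamma}\,Tg_{r,e}(\theta)\,dr,\qquad j\ge0,
\]
where $|\SP^{n-1}|$ is the area of the sphere. We claim that
\begin{equation}\label{eq:kj}
\sup|k_j|\le C\,2^{j(n/2+1-\gamma-d)},\qquad j\ge1 .
\end{equation}

Let $\varphi=\angle(\theta,e)$, $a=\cos\alpha\cos\varphi$ and $b=\sin\alpha\sin\varphi$. Then $T_\alpha g_{r,e}(\theta)$ is the mean of $\cos(2\pi r(a+b\zeta_1))$ over $\zeta\in\SP^{n-2}$. Hence it equals $\cos(2\pi ra)J(rb)$, where $J$ is the radial profile of the Fourier transform of the normalized measure of $\SP^{n-2}$. Put
\[
I_j=\int_0^\infty\psi_j(r)\,r^{n-1-\gamma}\cos(2\pi ra)J(rb)\,dr .
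\]
The support of $\lambda$ stays away from $0$, $\pi/2$ and $\pi$. So there is $c_0>0$ such that
\[
|a|+b\ge a^2+b^2\ge\min(\cos^2\alpha,\sin^2\alpha)\ge c_0,\qquad \alpha\in\operatorname{supp}\lambda .
\]

Suppose first that $b\ge c_0/4$. We use the expansion \cite[Theorem 1.2.1]{Sogge}
\[
J(\rho)=\sum_\pm e^{\pm2\pi i\rho}A_\pm(\rho),\qquad |A_\pm^{(p)}(\rho)|\le C_p(1+\rho)^{-(n-2)/2-p}.
\]
Then $I_j$ is a sum of four integrals with phases $2\pi r(\pm a\pm b)$. Their amplitudes are supported where $r\sim2^j$, and have $p$-th derivative $O(2^{j(n/2-\gamma-p)})$. Combining the trivial bound with two integrations by parts, we get
\begin{equation}\label{eq:Ij}
|I_j|\le C\,2^{j(n/2+1-\gamma)}\sum_\pm\big(1+2^j|a\pm b|\big)^{-2}.
\end{equation}
If instead $b<c_0/4$, then $|a+b\zeta_1|\ge c_0/2$ for all $\zeta\in\SP^{n-2}$. Integrating by parts in $r$ for each fixed $\zeta$ gives $I_j=O(2^{-jN})$ for every $N$. So \eqref{eq:Ij} holds in this case too.

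Now $a\pm b=\cos(\alpha\mp\varphi)$, and $\lambda\{\alpha:|\cos(\alpha\mp\varphi)|\le\varepsilon\}\le C\varepsilon^d$ uniformly in $\varphi$. Hence the sum in \eqref{eq:Ij} has integral $O(2^{-jd})$ with respect to $\lambda$. This proves \eqref{eq:kj}, and therefore $k=\sum_jk_j$ converges uniformly.

By \eqref{eq:Santalo} we can move $T$ from $g_{r,e}$ to $Y$. In polar coordinates this gives
\[
\sum_{j\le N}\int k_j(\theta,e)Y(\theta)\,d\sigma(\theta)
=c_\ell\int_{\RR^n}\psi_0(2^{-N}|u|)\,\frac{Y(u/|u|)}{|u|^{\gamma}}\cos(2\pi u\cdot e)\,du .
\]
If $\ell$ is odd, the integral on the right vanishes. If $\ell$ is even, it is the value at $e$ of the convolution of the function in \eqref{eq:Bochner} with a Schwartz approximate identity. That function is locally integrable, bounded at infinity and continuous at $e$. Letting $N\to\infty$ we obtain \eqref{eq:kY}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
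Let $m$ correspond to $\nu$ as in \eqref{eq:cone}, and put
\[
\Phi(\theta)=\int k(\theta,e)\,dm(e).
\]
This function is continuous. By \eqref{eq:kY} and \eqref{eq:cone}, $\Pi_\ell\Phi=c_\ell\Pi_\ell\nu$ for all $\ell$. So the Poisson integral $\Phi_r$ of $\Phi$ satisfies $\int\Phi_r\,d\nu'=B_r(\nu,\nu')$ for every measure $\nu'$. Since $\Phi_r\to\Phi$ uniformly, we obtain (a). Taking point masses for $\nu'$ and using $K_r\ge0$ shows that $\Phi\ge0$. Finally, (b) follows from (a) and Proposition \ref{prop:positivity} with $\gamma_1=\gamma_2=\gamma$.
\end{proof}

\section{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{teo:dense}]
The closure of $E$ has a compact weak tangent $F$ whose Hausdorff dimension equals the Assouad dimension of $E$, see \cite{Fur} and \cite[Section 5.1]{Fraser}. Every triple of distinct points of $F$ is a limit of triples taken from similar copies of $E$. Hence $\cA(F)$ is contained in the closure of $\cA(E)$. By Theorem \ref{teo:main}, $\cA(F)$ is dense in $[0,\pi]$.
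\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:two}]
Choose $0<\gamma_1<\dim E$ and $0<\gamma_2<\dim F$ with $\gamma_1+\gamma_2>n$. By Frostman's lemma there are nonzero measures $\tau_1$ and $\tau_2$, with compact supports in $E$ and $F$, and with finite energies of orders $\gamma_1$ and $\gamma_2$. Let $\nu_i\in\cP_{\gamma_i}$ be their chord measures.

Let $w(\alpha)=C_n\sin^{n-2}\alpha$ be the density of $\omega\mapsto\angle(\theta,\omega)$ under $\sigma$. Take $d\lambda=fw\,d\alpha$, where $f\ge0$ is continuous and compactly supported in $(0,\pi)$. Then $T$ is the integral operator with kernel $f(\angle(\theta,\omega))$, and $K_r$ tends uniformly to this kernel. Proposition \ref{prop:positivity} gives
\[
\iint f(\angle(\theta,\omega))\,d\nu_1(\theta)\,d\nu_2(\omega)\ge c\,|\nu_1||\nu_2|\int fw\,d\alpha ,
\]
with $c$ independent of $f$. So the image of $\nu_1\times\nu_2$ under the angle function dominates a positive multiple of $w\,d\alpha$. This image is concentrated on the $\sigma$-compact set of angles between chords of $\operatorname{supp}\tau_1$ and chords of $\operatorname{supp}\tau_2$. The complement of that set is therefore Lebesgue null.
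\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:example}]
Let $q\ge2$ be an integer, $\delta=(8\pi n^{3/2}q^3)^{-1}$, and
\[
E=\Big\{\sum_{j\ge0}\delta^jp_j:\ p_j\in\{0,\dots,q-1\}^n\Big\}\subset[0,2q]^n .
\]
The set $E$ is the union of the $q^n$ sets $p+\delta E$, which are disjoint because $2q\delta<1$. Hence $\dim E=n\log q/\log(1/\delta)$, and this tends to $n/3$ as $q\to\infty$.

Every chord of $E$ has the form $\delta^j(a+v)$, where $a\in\mathbb Z^n$, $1\le|a|\le\sqrt n\,q$ and $|v|\le2\sqrt n\,q\delta$. Its angle with $a$ is at most $\pi|v|/2\le1/(8nq^2)$. If two such integer vectors $a,a'$ are not parallel, then $|a|^2|a'|^2-(a\cdot a')^2\ge1$, so $\sin\angle(a,a')\ge1/(nq^2)$. Thus $\angle(a,a')$ is either zero or at least $1/(nq^2)$. It follows that $\cA(E)$ misses the interval
\[
\Big(\frac1{4nq^2},\ \frac3{4nq^2}\Big).\qedhere
\]
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lemma:L2}]
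Take $r=1-1/L$, so that $r^\ell\ge1/4$ for $\ell\le L$. Since $|r\theta-\omega|^2=(1-r)^2+r|\theta-\omega|^2$, we have
\[
p_r(\theta,\omega)\le CL^{n-1}(1+L|\theta-\omega|)^{-n}.
\]
Summing over dyadic annuli and using $t<n$, we get $\int p_r(\theta,\omega)\,d\nu(\omega)\le CML^{n-1-t}$. By \eqref{eq:proj},
\[
\sum_{\ell\le L}\norm{\Pi_\ell\nu}_2^2\le4\iint p_r\,d\nu\,d\nu\le CM^2L^{n-1-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:heavy}]
Let $F_j$ be the Borel set of the points of $K$ that lie in no heavy cube of side at most $2^{-j}$. We must show that $\mu(F_j)=0$. Cover $F_j$ by sets of diameters $0<\rho_i<2^{-j-1}$. The $i$-th set is covered by at most $2^n$ dyadic cubes with side in $(\rho_i,2\rho_i]$. Those cubes that meet $F_j$ are not heavy. Therefore
\[
\mu(F_j)\le\sum_i2^n\,2^{-n-s-1}(2\rho_i)^s=\frac12\sum_i\rho_i^s .
\]
Taking the infimum over all such covers gives $\mu(F_j)\le\frac12\cH^s(F_j)=\frac12\mu(F_j)$. As $\mu$ is finite, $\mu(F_j)=0$.
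\end{proof}

\end{document}
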